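# Exact Dead Zones of Equilibrium Propagation in Oscillator Ising Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium propagation (EP) trains an oscillator Ising machine by measuring how its phases move under a weak output nudge. When phase-difference and phase-sum couplings are mixed with weight $\alpha$, the hidden-layer response is known to be small near $\alpha=1/2$, and simulated learning fails over an interval whose width existing estimates do not determine. We prove that every EP update is exactly zero on an interval around the midpoint, and we determine this interval for wide networks. Its endpoints are set by a balance between the output injection and the mean susceptibility of the hidden oscillators. We obtain sharp, explicit thresholds for relaxation from the standard reference state and for ground states. If arbitrary initial phases are allowed, the width instead scales as $(\ln n)^{-1/2}$ for $n$ hidden oscillators. Outside the dead zone we derive the limiting output-to-hidden susceptibility. It reveals a second bottleneck, present for every coupling form: a hidden displacement of order one produces a hidden-layer gradient of order only $n^{-1/2}$.

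## I. Introduction

Physical learning systems obtain parameter updates from their own relaxation. In equilibrium propagation (EP), the update is read from two equilibria, one reached freely and one reached while the outputs are pushed toward their targets [1]. Oscillator networks suit this scheme because their phase dynamics descend an energy [2,3]. Among them, oscillator Ising machines (OIMs) use second-harmonic injection (SHI) to favor the phases $0$ and $\pi$ [4], and they have been trained with EP in simulation [5].

Farasat, Rathnayake and Shukla [6] asked how the coupling form affects this training. They mixed phase-difference and phase-sum interactions with a weight $\alpha$, which leaves the Ising Hamiltonian unchanged. With $\gamma=2\alpha-1$, they found the hidden-layer response

$$\|\delta u\|=O\big[(|\gamma|+\epsilon_h\epsilon_y)\,\epsilon_y\big],\tag{1}$$

where $\epsilon_h$ and $\epsilon_y$ are the deviations of the two layers from binary phases. Equation (1) assumes bounded inverse curvatures and leaves these deviations undetermined. Their simulations show chance-level accuracy over a broad range of $\alpha$, and they point out that Eq. (1) does not account for its width.

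Binarization has been studied mainly for optimization with phase-difference coupling. That literature provides stability criteria and classifications of equilibria [7–10], including a mean-field treatment [11]. It does not give a threshold in $\alpha$ for a layered network driven by inputs.

Here we determine when the free equilibrium is exactly binary. We call this parameter range the *dead zone*, because no parameter receives an update inside it. We first show that a dead zone exists at any network size for almost all biases. We then compute its width for a wide hidden layer, and finally replace Eq. (1) by asymptotic equalities outside it. No bound on the inverse curvatures is assumed.

## II. Oscillator Model and Learning Rule

### A. Energy and phase dynamics

We use the network of Ref. [6], with $n$ hidden phases $u_i$ and $m$ output phases $v_a$. The index $j$ runs over all phases $z=(u,v)$. Write $c_j=\cos z_j$, $\sigma_j=\sin z_j$ and $s_j=\operatorname{sgn}c_j$, with $\operatorname{sgn}0=1$. For the outputs we also write $y_a=\cos v_a$, $\tau_a=\sin v_a$ and $\epsilon=\max_a|\tau_a|$.

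The $n\times m$ matrix $W$, with rows $W_i$, includes the overall coupling strength. The interlayer energy is

$$-\sum_{i,a}W_{ia}\big[(1-\alpha)\cos(u_i-v_a)+\alpha\cos(u_i+v_a)\big],\qquad 0\le\alpha\le1 .$$

Up to a constant, the total energy is therefore

$$E=\sum_j(\kappa_j\sigma_j^2-h_jc_j)-\tfrac12c^{\mathsf T}Jc+\tfrac\gamma2\sigma^{\mathsf T}J\sigma,\qquad J=\begin{pmatrix}0&W\\W^{\mathsf T}&0\end{pmatrix}.\tag{2}$$

The hidden fields $h_i$ carry the input, and the output fields $h_a=b_a$ are biases. The SHI strength $\kappa_j$ equals $\kappa>0$ in the hidden layer and $\kappa_y$ in the output layer. With

$$A_j=h_j+(Jc)_j,\qquad B_j=-\gamma(J\sigma)_j,$$

the free dynamics are

$$\dot z_j=-\partial_jE=-(A_j+2\kappa_jc_j)\sigma_j+B_jc_j.\tag{3}$$

We call an equilibrium *stable* if its Hessian $H$ is positive semidefinite. Every trajectory converges, since $E$ is analytic on a torus [12]. For almost every initial condition the limit is stable. This follows by applying to the time-one map the theorem that only a null set of orbits of a local diffeomorphism converges to linearly unstable fixed points [13].

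### B. Response to output nudging

The loss is $\ell=\sum_a(y_a-\hat y_a)^2$, with $\hat y_a=\pm1$. Starting from the free equilibrium $z^0$, the network descends $E+\beta\ell$ to a state $z^\beta$. The EP update of a parameter $\vartheta$ is proportional to

$$\beta^{-1}\big[\partial_\vartheta E(z^\beta)-\partial_\vartheta E(z^0)\big].\tag{4}$$

If $H$ is positive definite, this tends as $\beta\to0$ to the gradient of the free-state loss $L$ [1]. In terms of the hidden and output blocks of $H$, the linear response is [6]

$$\delta v=-S^{-1}q,\qquad \delta u=Tq,\qquad T=H_{hh}^{-1}H_{hy}S^{-1},\tag{5}$$

where $S=H_{yy}-H_{yh}H_{hh}^{-1}H_{hy}$ and $q_a=-2(y_a-\hat y_a)\tau_a$.

As noted in Ref. [6], $q=0$ at a binary state. Such a state is thus stationary for $E+\beta\ell$ at every $\beta$, so $z^\beta=z^0$ and Eq. (4) vanishes for all parameters. The task is to decide when the free phase ends in a binary state.

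### C. Two consequences of stability

At an equilibrium, the vector $(A_j+2\kappa_jc_j,\,B_j)$ is parallel to $(c_j,\sigma_j)$. Hence there are real numbers $\mu_j$ and $D_j=\mu_j+2\kappa_j$ such that

$$A_j=\mu_jc_j,\qquad B_j=D_j\sigma_j.\tag{6}$$

The Hessian is then

$$H_{jj}=D_j-2\kappa_j\sigma_j^2=\mu_j+2\kappa_jc_j^2,\qquad H_{jk}=J_{jk}(\gamma c_jc_k-\sigma_j\sigma_k)\quad(j\ne k).\tag{7}$$

Stability requires $H_{jj}\ge0$. For $\kappa_j>0$ this gives

$$D_j\ge2\kappa_j\sigma_j^2,\qquad 2\kappa_j|\sigma_j|^3\le|B_j|.\tag{8}$$

The second consequence involves all phases at once. Suppose that no $c_j$ vanishes, and set $\xi_j=\sigma_j/c_j$ and $w_j=\sigma_j^2/c_j$. Equation (6) implies $\gamma\sigma^{\mathsf T}J\sigma=-\sum_jD_j\sigma_j^2$. Inserting this into Eq. (7) cancels all terms quadratic in $\sigma$ and leaves

$$\xi^{\mathsf T}H\xi=\sum_j\mu_jw_j^2-w^{\mathsf T}Jw.\tag{9}$$

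This identity detects the instability of non-binary equilibria however close they are to the binary manifold.

## III. Exact Suppression of Learning Near Equal Mixing

### A. Networks of arbitrary size

We first show that the cubic response allowed by Eq. (1) at the midpoint is in fact zero, and that it stays zero nearby. Assume $\kappa_0=\min_j\kappa_j>0$, and define

$$r=\max_j\sum_k|J_{jk}|,\qquad \Omega=\min_{j}\ \min_{s\in\{\pm1\}^{n+m}}\big|s_j\big(h_j+(Js)_j\big)+2\kappa_j\big|.$$

Then *every stable equilibrium is binary if $\gamma=0$, or if*

$$|\gamma|\,r\,\big(2+r/2\kappa_0\big)<\Omega.\tag{10}$$

To see this, take a non-binary stable equilibrium and an index $j$ that maximizes $|\sigma_j|$. Equations (6) and (8) give

$$0<2\kappa_j\sigma_j^2\le D_j\le|\gamma|r,$$

which excludes $\gamma=0$. Next, $s_jA_j+2\kappa_j|c_j|=D_j|c_j|$ lies in $[0,|\gamma|r]$. Since $|c_k-s_k|\le\sigma_j^2$ for all $k$, replacing $c$ by $s$ changes the left side by at most $(r+2\kappa_j)\sigma_j^2\le|\gamma|r(1+r/2\kappa_0)$. This contradicts Eq. (10).

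The margin $\Omega$ is positive unless the fields lie on one of finitely many hyperplanes. It can, however, be very small in a large network. We therefore need a criterion that remains useful at large $n$.

### B. Elimination of the hidden layer

Let $\eta_i=\|W_i\|_1\le\eta$ for all $i$, with $\eta$ sufficiently small, and put $\omega=n\eta^3$. Throughout, $C$ and the constants in $O(\cdot)$ are independent of $n$. We call a state *aligned* if

$$h_ic_i\ge-2\eta\quad\text{for every hidden }i.\tag{11}$$

Ground states are aligned. Indeed, replacing $u_i$ by $\pi-u_i$ changes $E$ by $2A_ic_i$, so $A_ic_i\ge0$ at a ground state. The standard relaxation protocol also produces aligned states (Appendix B).

Define the hidden stiffnesses, the output fields and an $m\times m$ matrix by

$$d_i=|h_i|+2\kappa,\qquad f=b+\sum_is_iW_i,\qquad \Gamma=\gamma^2\sum_i\frac{W_iW_i^{\mathsf T}}{d_i}-2\kappa_yI.\tag{12}$$

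We show that, for arbitrary weights, *every aligned stable equilibrium is binary if*

$$\theta:=-\max_a\Big(\Gamma_{aa}+\sum_{a'\ne a}|\Gamma_{aa'}|\Big)>C\omega.\tag{13}$$

At such an equilibrium, Eq. (8) gives $c_i^2\ge1/2$. Alignment then gives $D_i=A_i/c_i+2\kappa\ge d_i-C\eta$, so Eq. (6) yields $|\sigma_i|\le2\eta\epsilon/d_i$. Using this bound in $A_i/c_i$ gives the matching upper bound on $D_i$. Thus

$$D_i=d_i+O(\eta),\qquad \sigma_i=-\gamma\,W_i\cdot\tau/D_i.\tag{14}$$

Substitution into the output components of Eq. (6) gives

$$\mu_ay_a=f_a+O(\omega),\qquad \mu_a\tau_a=(\tilde\Gamma\tau)_a,\tag{15}$$

where $\tilde\Gamma=\Gamma+O(\omega)$ is the symmetric matrix obtained by replacing $d_i$ with $D_i$.

Suppose that $\epsilon>0$ and that Eq. (13) holds. At an output with $|\tau_a|=\epsilon$, Eq. (15) gives $\mu_a<0$. Then $H_{aa}\ge0$ forces $y_a\ne0$. Hence $\epsilon<1$, and Eq. (9) applies.

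Let $w_y$ be the output part of $w$, and set $\phi_a=\tau_a^3/y_a^2$. We have $\tau_a\phi_a=w_a^2$, and $|\phi_a|$ increases with $|\tau_a|$. The rearrangement inequality gives $|\tau_a\phi_{a'}|+|\tau_{a'}\phi_a|\le w_a^2+w_{a'}^2$. Consequently,

$$\sum_a\mu_aw_a^2=\phi^{\mathsf T}\tilde\Gamma\tau\le-\big(\theta-O(\omega)\big)|w_y|^2.$$

For the hidden oscillators, $|w_i|\le C\eta^2\epsilon^2/d_i^2$ and $|\mu_i|\le Cd_i$. Since $\epsilon^2\le|w_y|$, the remaining terms of Eq. (9) total $O(\omega)|w_y|^2$. Therefore $\xi^{\mathsf T}H\xi<0$, contradicting stability. It follows that $\tau=0$, and Eq. (14) makes the hidden layer binary as well.

The first term of $\Gamma$ thus acts on the outputs as an injection of reversed sign. Aligned outputs can leave the binary manifold only if it is strong enough to compete with the applied SHI.

## IV. Width of the Dead Zone in Wide Networks

We now let $n\to\infty$ with $m$, $b$, $\kappa$ and $\kappa_y$ fixed. For a given nonzero input, the Gaussian initialization of Refs. [5,6] gives independent variables

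$$W_{ia}\sim\mathcal N(0,g^2/n),\qquad h_i\sim\mathcal N(0,\nu^2).$$

"With high probability" means with probability tending to one, and $o(1)$ denotes convergence to zero in probability. Define

$$\chi_k=\mathbb E\,(|h|+2\kappa)^{-k},\qquad p_0=(2\pi\nu^2)^{-1/2},\qquad \Delta=\gamma^2g^2\chi_1-2\kappa_y,\tag{16}$$

where $h\sim\mathcal N(0,\nu^2)$. We take $\eta=n^{-1/2}\ln n$, so that $\omega\to0$. With high probability $\max_i\eta_i\le\eta$ and $\max_i|h_i|\le\sqrt n$. The law of large numbers gives

$$\Gamma=\Delta I+o(1).\tag{17}$$

The width of the dead zone depends on how the free phase is run. Table I summarizes the three results proved below.

**Table I.** Dead zone of a wide network with $\kappa_y>0$.

| Free phase | Binary with high probability for | Sharpness |
|---|---|---|
| Relaxation from $u_i\approx\pi/2$ | $\gamma^2<2\kappa_y/(g^2\chi_1)$ | exact constant |
| Ground state | $\gamma^2\le2(\kappa_y+g^2p_0)/(g^2\chi_1)$ | exact constant |
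| Any stable equilibrium | $\gamma^2\le\text{const}/\ln n$ | exact order |

### A. Relaxation from the reference state

Following Gower [5], we start the hidden phases at $\pi/2$. We allow a small jitter, $|\cos u_i(0)|\le1/n$, and place no restriction on the initial output phases. The initial state is assumed to have a density and to be independent of the parameters. For fixed $\gamma$, we establish two statements.

*(i) If $\Delta<0$, then with high probability the free phase ends in a binary state, and every EP update is exactly zero for every target and every $\beta$.*

*(ii) If $\Delta>0$, then*

$$y_a=\operatorname{clip}(f_a/\Delta)+o(1),\tag{18}$$

*where $\operatorname{clip}$ truncates to $[-1,1]$. With probability bounded away from zero, $\max_a|f_a|\le\Delta/2$. On this event the $\beta\to0$ EP gradient of each output bias has magnitude at least $1/\Delta-o(1)$.*

The limit of the free phase is almost surely stable, and Appendix B shows that it is aligned. Statement (i) therefore follows from Eqs. (13) and (17).

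For (ii), Eqs. (7) and (14) give

$$H_{ii}=d_i+O(\eta),\qquad H_{ia}=W_{ia}\big[\gamma s_iy_a+O(\eta)\big].\tag{19}$$

Set $\omega'=\omega+\|\Gamma-\Delta I\|=o(1)$. Equations (15) and (19) imply

$$(\mu_a-\Delta)\tau_a=O(\omega'),\qquad S=\operatorname{diag}(\mu_a-\Delta y_a^2)+O(\omega').$$

There are two cases for each output.

- If $|\tau_a|\ge\omega'^{1/3}$, then $\mu_a=\Delta+o(1)$, and so $f_a=\Delta y_a+o(1)$.
- Otherwise $|y_a|=1-o(1)$. Since $S$ is positive semidefinite, $\mu_a\ge\Delta-o(1)$, and so $s_af_a\ge\Delta-o(1)$.

Both cases give Eq. (18). For bounded $f$ they also give

$$S=\operatorname{diag}(S_a)+o(1),\qquad S_a=\begin{cases}\Delta-f_a^2/\Delta,&|f_a|\le\Delta,\\ |f_a|-\Delta,&|f_a|>\Delta.\end{cases}\tag{20}$$

The field $f$ depends on the whole trajectory, because hidden oscillators with $h_i\approx0$ choose their sign under the influence of the outputs. Appendix B shows that

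$$f=b+Z+2g^2p_0\,\bar y+o(1),\qquad \bar y=2\kappa\int_0^\infty e^{-2\kappa t}y(t)\,dt,\tag{21}$$

where $Z=\sum_iW_i\operatorname{sgn}h_i\sim\mathcal N(0,g^2I)$. It also shows that, despite this feedback, $\max_a|f_a|\le\Delta/2$ with probability bounded away from zero. On that event $S_a=\Delta\tau_a^2+o(1)$, and Eq. (5) gives

$$\partial L/\partial b_a=\tau_a\,\delta v_a=2(y_a-\hat y_a)/\Delta+o(1).$$

Since $|y_a|\le1/2+o(1)$, this proves (ii).

For $\kappa_y>0$, the dead zone is thus

$$|2\alpha-1|<\gamma_c=\sqrt{\frac{2\kappa_y}{g^2\,\mathbb E\big[(|h|+2\kappa)^{-1}\big]}}.\tag{22}$$

If Eq. (22) holds for every input in a fixed finite training set, then with high probability the parameters never leave their initial values. If, in addition, $b=0$ and the outputs are initialized and read out symmetrically, the expected accuracy tends to the chance level $1/m$ for any number of epochs.

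### B. Ground states

We next consider a free phase that finds a global minimum of $E$. Let $\Delta_g=\Delta-2g^2p_0$. We show that

$$\mathbb P(\text{all ground states are binary})\longrightarrow\prod_a\mathbb P\big(|b_a+Z_a|>\Delta_g\big).\tag{23}$$

The limit equals one exactly when $\Delta_g\le0$. For $b=0$ and $\Delta_g>0$, it is $[\operatorname{erfc}(\Delta_g/\sqrt2g)]^m$.

At fixed output phases the hidden oscillators decouple, and

$$\min_u\big(\kappa\sin^2u-A\cos u-B\sin u\big)=-|A|-\frac{B^2}{2(|A|+2\kappa)}+O(B^4).$$

The lower bound follows from $|\cos u|\le1-\tfrac12\sin^2u$. The upper bound follows by choosing $\sin u=B/(|A|+2\kappa)$. Summing over $i$ and using Eqs. (17) and (A1) gives, uniformly in $v$,

$$\min_uE=\text{const}-(b+Z)\cdot y+\tfrac12\Delta_g|y|^2+o(1).\tag{24}$$

If $|b_a+Z_a|<\Delta_g$ for some $a$, then $y_a=(b_a+Z_a)/\Delta_g+o(1)$, and the ground state is not binary.

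Suppose instead that $|b_a+Z_a|>\Delta_g$ for all $a$. Then $y_a=\operatorname{sgn}(b_a+Z_a)+o(1)$. A ground state has $s_iA_i=|A_i|$, so Eq. (A2) applies with $\bar y=y$. Together with Eq. (15), it gives

$$\mu_a-\Delta=|b_a+Z_a|-\Delta_g+o(1)>0.$$

The matrix $\operatorname{diag}(\mu_a)-\tilde\Gamma$ is therefore invertible, and Eq. (15) forces $\tau=0$ exactly. The borderline cases have vanishing probability because $Z$ has a fixed density. This proves Eq. (23).

The shift $2g^2p_0$ is a reaction field of the Onsager type [14]. It makes the dead zone strictly wider when the free phase minimizes the energy globally.

### C. Arbitrary initial phases

We finally drop the alignment condition. Let $\kappa_y>0$, and allow $\gamma$ to depend on $n$. Appendix C proves the following.

*There is a constant $c_*>0$ such that, with high probability, every stable equilibrium is binary whenever $\gamma^2\ln n\le c_*$. If $\gamma^2\ln n\to\infty$, then with high probability a non-binary local minimum exists.*

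The logarithm has a simple origin. An isolated hidden oscillator has the energy of a Stoner–Wohlfarth particle [15], and it can point against its field when $|h_i|<2\kappa$. Its stiffness is then $2\kappa-|h_i|$, whose inverse has a logarithmically divergent average.

## V. Learning Signals Outside the Dead Zone

We now compute the response for $\Delta>0$ under the protocol of Sec. IV A. We work on the event that each $|f_a|$ differs from $\Delta$ by at least a fixed positive margin. Equation (20) then bounds $S^{-1}$, and Eqs. (5) and (19) give

$$T_{ia}=\frac{\gamma s_iW_{ia}y_a}{d_iS_a}+o(\eta_i),\qquad T^{\mathsf T}T=\gamma^2g^2\chi_2\operatorname{diag}\big(y_a^2/S_a^2\big)+o(1).\tag{25}$$

This determines all singular values of the susceptibility. With $\rho_a=y_aq_a/S_a$, the hidden displacement satisfies

$$\|\delta u\|^2=\gamma^2g^2\chi_2\,|\rho|^2+o(1).\tag{26}$$

The hidden parameters enter through $h_i$, and $\partial E/\partial h_i=-\cos u_i$. Their learning signal is therefore $\sigma_i\,\delta u_i$. By Eq. (14),

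$$\frac{\partial L}{\partial h_i}=-\frac{\gamma^2s_i}{d_i^2}(W_i\cdot\tau)(W_i\cdot\rho)+o(\eta_i^2).$$

We apply the law of large numbers to the finitely many entries of $n\sum_iW_i^{\otimes4}/d_i^4$ and use the Gaussian fourth moments. This yields

$$n\,\|\nabla_hL\|^2=\gamma^4g^4\chi_4\big[\,|\tau|^2|\rho|^2+2(\tau\cdot\rho)^2\big]+o(1).\tag{27}$$

Thus, when $\gamma$ and $\rho$ are of order one, so is the hidden displacement, but the hidden gradient is of order $n^{-1/2}$. This includes the conventional OIM at $\alpha=0$. A large $\|\delta u\|$ does not by itself indicate a strong hidden-layer update.

## VI. Comparison with Reported Simulations

We evaluate the thresholds for the parameters of Ref. [6]. These give $g^2=2$ and $\nu^2\approx0.22$, twice the mean squared pixel intensity of MNIST. The values below come from the formulas above; no simulations were performed.

When both layers have the same SHI strength $K_s$, the threshold solves $2K_s=\gamma^2g^2\chi_1$. Since $\chi_1$ decreases with $K_s$, the solution is unique and decreases as $\alpha\to1/2$. This matches the trend in the onset of binarization in Ref. [6]. At $\alpha=0$ the solution is $K_s\approx0.63$, close to the value $0.7$ near which that work finds the softest output mode.

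For the training runs, $\kappa=0.05$ and $\kappa_y=0.07$, so $\chi_1\approx3.1$. The dead zone is $|\gamma|\lesssim0.15$ for relaxation and $|\gamma|\lesssim0.75$ for ground states. These numbers are only indicative. At $n=200$ the row norms are not small compared with this $\kappa$, and Ref. [6] does not state its initial phases.

## VII. Conclusion

We have shown that the susceptibility bottleneck near equal mixing is an exact loss of the learning signal on an interval of coupling forms. For wide networks we located this interval sharply for relaxation and for ground states, and found its order for arbitrary initial phases. Equation (16) also identifies a remedy. Switching off the output SHI makes $\Delta>0$ for every $\alpha\ne1/2$, which closes the dead zone of the standard protocol without changing the Ising Hamiltonian. The weak hidden gradient of Eq. (27) remains.

The analysis assumes noise-free dynamics, and the sharp thresholds assume a fixed number of outputs. Noise during the nudged phase, or a fresh global minimization as in annealing-based EP [16], can flip spins and generate updates by a different mechanism. We have not derived the accuracy attained outside the dead zone.

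## Appendix A: Reaction field of the hidden layer

Define the convex function

$$\Psi(y)=\sum_i\big(|h_i+W_i\cdot y|-|h_i|\big)-Z\cdot y.$$

We expand it as in Pollard's analysis of least-absolute-deviation regression [17]. With $t=W_i\cdot y$, the $i$th term is $|h_i+t|-|h_i|-t\operatorname{sgn}h_i$. It equals $2(|t|-|h_i|)$ if $h_i$ lies between $0$ and $-t$, and vanishes otherwise.

Its mean over $h_i$ is at most $p_0t^2$ and is asymptotic to $p_0t^2$ as $t\to0$. Its second moment is $O(|t|^3)$. Hence $\Psi(y)$ has mean tending to $g^2p_0|y|^2$ and variance $O(n^{-1/2})$. For convex functions, pointwise convergence in probability is uniform on compact sets [17]. Thus, on compact sets,

$$\Psi(y)=g^2p_0|y|^2+o(1)\quad\text{uniformly}.\tag{A1}$$

Now let $\bar y\in[-1,1]^m$ and the signs $s_i$ depend arbitrarily on the data. Put $\bar A_i=h_i+W_i\cdot\bar y$, and suppose that $\sum_i(|\bar A_i|-s_i\bar A_i)=o(1)$. Using $|x|\ge s_ix$, we obtain for all $y$

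$$\Psi(y)\ge\Psi(\bar y)+\Big(\sum_is_iW_i-Z\Big)\cdot(y-\bar y)-o(1).$$

Displace $y$ from $\bar y$ by $\pm t$ along each axis and apply Eq. (A1). Letting $n\to\infty$ and then $t\to0$ gives

$$\sum_is_iW_i=Z+2g^2p_0\,\bar y+o(1).\tag{A2}$$

## Appendix B: Relaxation from the reference state

**Alignment.** Equation (3) gives

$$\dot c_i=(1-c_i^2)(A_i+2\kappa c_i)-B_i\sigma_ic_i,\qquad |A_i-h_i|\le\eta,\quad|B_i|\le\eta.\tag{B1}$$

If $h_i>2\eta$ and $n$ is large, the right side is positive at $c_i=-1/n$. Hence $c_i\ge-1/n$ for all time, and $h_ic_i\ge-n^{-1/2}$. The case $h_i<-2\eta$ is symmetric, and Eq. (11) is automatic for $|h_i|\le2\eta$. The entire trajectory is therefore aligned.

**Final signs.** Take $\bar y$ from Eq. (21), so that $\bar A_i=2\kappa\int_0^\infty e^{-2\kappa t}A_i\,dt$. At the stable limit, $c_i^2\ge1/2$. If $|h_i|>2\eta$, the barrier above gives $s_i=\operatorname{sgn}h_i=\operatorname{sgn}\bar A_i$.

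If $|h_i|\le2\eta$, let $t_1$ be the first time at which $|c_i|=4\eta/\kappa$. At this level Eq. (B1) points outward, so the sign of $c_i$ is fixed from then on. Before $t_1$ we have $\dot c_i=A_i+2\kappa c_i+O(\eta^2)$. Integrating, and using $|c_i(0)|\le\eta^2$, gives

$$s_i\frac{4\eta}{\kappa}e^{-2\kappa t_1}=\frac{\bar A_i}{2\kappa}-\int_{t_1}^\infty e^{-2\kappa t}A_i\,dt+O(\eta^2).$$

The integral has magnitude at most $(3\eta/2\kappa)e^{-2\kappa t_1}$, so $s_i\bar A_i\ge-C\eta^2$. The expected number of these oscillators is $O(n\eta)$. Since $n\eta^3\to0$, Eq. (A2) applies and proves Eq. (21).

**Probability of unsaturated outputs.** Let $\bar s_i=\operatorname{sgn}h_i$ and write $W=W^\perp+\bar sZ^{\mathsf T}/n$. The Gaussian vector $Z$ is independent of $(h,W^\perp,z(0))$. Holding the latter fixed, replace $Z$ by a variable $\zeta$ in the cube

$$Q=\{\zeta:\ |\zeta+b|_\infty\le2g^2p_0+1\}.$$

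The function $G(\zeta)=b+\zeta+2g^2p_0\,\bar y(\zeta)$ is continuous, by continuous dependence of trajectories and dominated convergence. By Brouwer's theorem it has a zero $\zeta^*$ with $|\zeta^*+b|_\infty\le2g^2p_0$. We show that $G$ is small on a neighborhood of $\zeta^*$ whose size is independent of $n$.

Choose $t_0$ with $4g^2p_0e^{-2\kappa t_0}\le\Delta/8$. Let $\bar u(t)$ be the hidden trajectory for $W=0$. It depends only on $h$ and $u(0)$, so each entry of $W^{\perp\mathsf T}\cos\bar u$ and $W^{\perp\mathsf T}\sin\bar u$ has mean square at most $g^2$. By Markov's inequality, with probability at least $1/2$ we have $\max_i|h_i|\le\sqrt n$ and, for all $\zeta\in Q$,

$$\max_i\eta_i\le\eta,\qquad\sum_i\eta_i^2\le C,\qquad\int_0^{t_0}\big(|W^{\mathsf T}\cos\bar u|+|W^{\mathsf T}\sin\bar u|\big)\,dt\le C.\tag{B2}$$

Hold the output trajectory fixed, and scale the force it exerts on oscillator $i$ by a factor in $[0,1]$. The alignment argument holds for every such factor, so the curvature felt by that oscillator is at least $-2\kappa-4\eta$. Differentiating with respect to the factor and applying Gronwall's inequality gives $|u_i-\bar u_i|\le C\eta_i$ for $t\le t_0$. The integral bound in Eq. (B2) therefore holds for $u$ as well.

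Along the trajectory, the hidden diagonal of $H$ is bounded below. The output diagonal is bounded in magnitude by a constant plus the integrand just estimated. The mixed block has norm at most $(\sum_i\eta_i^2)^{1/2}$. Hence the eigenvalues of $H$ are at least $-\Lambda(t)$, where $\Lambda\ge0$ and $\int_0^{t_0}\Lambda\,dt\le C$.

Moreover, $|\partial_{\zeta_a}\nabla E|\le\sqrt2$. A second application of Gronwall's inequality shows that $z(t)$ is Lipschitz in $\zeta$ for $t\le t_0$, uniformly in $n$. Splitting the integral defining $\bar y$ at $t_0$ gives

$$|G(\zeta)|_\infty\le C|\zeta-\zeta^*|_\infty+\Delta/8.$$

Thus $|G|_\infty\le\Delta/4$ on a subcube of $Q$ of fixed size. The density of $Z$ is bounded below on $Q$, and $f=G(Z)+o(1)$. This proves $\liminf_n\mathbb P(\max_a|f_a|\le\Delta/2)>0$.

## Appendix C: Stable equilibria without alignment

**Absence of non-binary states.** Let $k_i=\big||h_i|-2\kappa\big|$. At a stable equilibrium, Eq. (8) gives $|\sigma_i|\le C(|\gamma|\eta_i)^{1/3}$ and $D_i\ge0$. Also,

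$$D_i|c_i|=s_ih_i+2\kappa+O(\eta_i^{2/3}),$$

so $D_i\ge k_i-C_0\eta_i^{2/3}$ for a constant $C_0$. Call $i$ *soft* if $k_i\le2C_0\eta_i^{2/3}$, and *hard* otherwise. This classification depends only on the parameters. Hard oscillators satisfy $|\sigma_i|\le2|\gamma|\eta_i\epsilon/k_i$.

With high probability,

$$\sum_{\rm soft}\eta_i^{4/3}\le C,\qquad\sum_{\rm hard}\frac{\eta_i^2}{k_i}\le C\ln n,\qquad\sum_{\rm hard}\frac{\eta_i^3}{k_i^2}=o(1).\tag{C1}$$

Indeed, $k_i$ has a bounded density and is independent of $\eta_i$, while $\sqrt n\,\eta_i$ has a fixed law with all moments. The three means are therefore $O(1)$, $O(\ln n)$ and $O(n^{-1/6})$, and the first two variances are $O(n^{-2/3})$.

Put $\Xi=\gamma^2\ln n+|\gamma|^{4/3}$. Equations (8) and (C1) give

$$2\kappa_y\epsilon^3\le|\gamma|\sum_i\eta_i|\sigma_i|\le C\,\Xi.$$

For small $c_*$, every $|c_j|$ is thus at least $1/2$. Using $\mu_a\tau_a=B_a-2\kappa_y\tau_a$ in Eq. (9), we find

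$$\xi^{\mathsf T}H\xi=-2\kappa_y|w_y|^2+\sum_iR_i,$$

where

$$R_i=-\gamma\sigma_iW_i\cdot\phi-2w_iW_i\cdot w_y+\mu_iw_i^2\le4|\gamma|\eta_i\epsilon^3|\sigma_i|+8\eta_i\epsilon^2\sigma_i^2+\mu_iw_i^2.$$

If $D_i\le\kappa$, then $\mu_iw_i^2\le-\kappa\sigma_i^4$. If $D_i>\kappa$, then $|\sigma_i|\le\eta_i\epsilon/D_i$ and $\mu_iw_i^2\le C\eta_i^4\epsilon^4$. For a hard oscillator, these facts give

$$R_i\le C\epsilon^4\big(\gamma^2\eta_i^2/k_i+\eta_i^3/k_i^2+\eta_i^4\big).$$

For a soft oscillator, we use Young's inequality if $D_i\le\kappa$ and the bound on $\sigma_i$ otherwise. This gives

$$R_i\le C\epsilon^4\big(|\gamma|^{4/3}\eta_i^{4/3}+\eta_i^2\big).$$

Summing with Eq. (C1), and using $|w_y|^2\ge\epsilon^4$, we obtain

$$\xi^{\mathsf T}H\xi\le\epsilon^4\big[-2\kappa_y+C\,\Xi+o(1)\big].$$

The bracket is negative for small $c_*$ and large $n$. Stability then requires $\epsilon=0$, and Eq. (8) makes the hidden layer binary too.

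**Existence of non-binary states.** Let $\lambda=n^{-1/10}$. Choose $s_i=-\operatorname{sgn}h_i$ if $|h_i|\le2\kappa-\lambda$, and $s_i=\operatorname{sgn}h_i$ otherwise. Then $d_i'=s_ih_i+2\kappa\ge\lambda$.

Restrict each hidden phase to the arc $s_ic_i>0$, $|\sigma_i|\le n^{-1/4}$. On this arc its energy is

$$-s_iA_i+\tfrac12d_i'\sigma_i^2\big[1+O(\eta/\lambda)\big]-B_i\sigma_i.$$

The value at either endpoint exceeds the value at $\sigma_i=0$, because $\lambda n^{-1/2}\gg\eta n^{-1/4}$. The minimum is therefore interior, and it equals $-s_iA_i-(B_i^2/2d_i')[1+O(\eta/\lambda)]$.

The mean $\chi'=\mathbb E(1/d_i')$ is of order $\ln n$, since the density of $h$ is positive at $\pm2\kappa$. Chebyshev's inequality gives $\sum_iW_iW_i^{\mathsf T}/d_i'=g^2\chi'I+o(1)$. Minimizing over the arcs thus leaves, uniformly in $v$,

$$\text{const}-f\cdot y+\tfrac12(\gamma^2g^2\chi'-2\kappa_y)|y|^2+o(1).$$

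Here $f\sim\mathcal N(b,g^2I)$, because the chosen signs depend only on $h$. If $\gamma^2\ln n\to\infty$, the quadratic coefficient diverges, so any minimizer has $y=o(1)$. Its hidden phases are interior to the arcs, so it is a local minimum of the unrestricted energy. It is not binary.

## References

[1] B. Scellier and Y. Bengio, Front. Comput. Neurosci. **11**, 24 (2017).

[2] Q. Wang, C. C. Wanjura, and F. Marquardt, arXiv:2402.08579.

[3] T. Rageau and J. Grollier, Neuromorph. Comput. Eng. **5**, 034008 (2025).

[4] T. Wang and J. Roychowdhury, arXiv:1903.07163.

[5] A. Gower, arXiv:2505.02103; arXiv:2510.12934.

[6] M. Farasat, O. Rathnayake, and N. Shukla, *Susceptibility Bottlenecks in Equilibrium Propagation Using Oscillator Ising Machines*, arXiv:2611.14727. The phase-sum and mixed couplings are due to Ekanayake *et al.*, as cited there.

[7] M. Erementchouk, A. Shukla, and P. Mazumder, arXiv:2105.07591.

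[8] M. K. Bashar, Z. Lin, and N. Shukla, arXiv:2301.07601.

[9] Y. Cheng, M. K. Bashar, N. Shukla, and Z. Lin, Chaos **34**, 073103 (2024).

[10] A. Allibhoy, A. N. Montanari, F. Pasqualetti, and A. E. Motter, arXiv:2505.17027.

[11] A. R. Venkatakrishnan, M. Emerick, B. Bamieh, and F. Bullo, arXiv:2608.16025.

[12] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983 (Bologna, 1984), p. 115.

[13] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht, arXiv:1710.07406.

[14] D. J. Thouless, P. W. Anderson, and R. G. Palmer, Philos. Mag. **35**, 593 (1977).

[15] E. C. Stoner and E. P. Wohlfarth, Philos. Trans. R. Soc. A **240**, 599 (1948).

[16] J. Laydevant, D. Marković, and J. Grollier, Nat. Commun. **15**, 3671 (2024).

[17] D. Pollard, Econometric Theory **7**, 186 (1991).
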